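# Temporal fluctuations in the bosonic Josephson junction: limit laws on the separatrix and at the hyperbolic point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ distribution of the long-time fluctuations of an observable in the two-mode Bose-Hubbard model, for coherent preparations that may approach the separatrix or the hyperbolic point at any rate. At distances much larger than $N^{-1/2}$ from that point the fluctuations are Gaussian. Their variance is a classical variance divided by the participation number $M$, provided that the former is evaluated at a shifted energy. Within distance $O(N^{-1/2})$ this factorization fails, although $M$ still diverges. We derive the law that replaces it, which is non-Gaussian and has an explicit variance of order $1/\ln^2N$. The absence of spectral resonances, which is usually assumed, is proved for every $N$ and every transcendental interaction parameter.

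---

A condensate of $N$ bosons in two coupled modes realizes the Lipkin-Meshkov-Glick model [1]. Above a critical interaction its classical phase space has a hyperbolic fixed point and a separatrix, and experiments can launch a coherent state anywhere in this phase space [2]. At finite $N$ the expectation value of an observable $A$ keeps fluctuating indefinitely.

Building on Ref. [3], Khripkov, Cohen and Vardi [4] proposed that the variance of these fluctuations is $\sigma_A^2=C_A(E)/M$. Here $C_A(E)$ is a classical variance and $M$ is the participation number of the preparation. Their argument gives equal weight to all participating levels and takes $M$ from numerics. They note that it fails at the hyperbolic point, where the fluctuations are largest. The available estimates for the root-mean-square fluctuation are $(\log N)^{-1/2}$ at that point and $N^{-1/4}$ at the far edge of the separatrix [5].

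Several ingredients of a sharper theory exist. At regular energies the Gaussian profile of the eigenstates [6] and the resulting participation number [7] are known. Eigenstates near a hyperbolic point were analysed in Refs. [8, 9], and their matrix elements in Refs. [10, 11]. The long-time mean for an unstable preparation was found within the truncated Wigner approximation [12]. Distributions of temporal fluctuations have been studied for free fermions and for small quenches, assuming rationally independent energies. There, non-Gaussian laws appear when a few terms dominate [13].

Below we obtain three results.

- The long-time statistics are exactly those of independent random phases, for all but countably many interaction strengths (Section 4).
- Away from the hyperbolic point the fluctuations are Gaussian, and a corrected factorization holds uniformly up to and on the separatrix, with $M$ in closed form (Eq. (26)).
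- Around the hyperbolic point we find the limiting distribution, its variance and $M$ as functions of the preparation (Eqs. (27)–(29)). The root-mean-square fluctuation is of order $1/\ln N$, which corrects the estimate of Ref. [5].

The proofs rest on an estimate of the eigenstates that is uniform in the distance to the hyperbolic point.

## 1. The model

In units of the hopping amplitude, the Hamiltonian is

$$H=-J_x+\frac uN J_z^2,\qquad j=\frac N2 . \tag{1}$$

We fix $u>1$ and set $\lambda=\sqrt{u-1}$. In the $J_z$ basis $H$ is tridiagonal with nonzero off-diagonal entries, so its levels $E_\nu$ are simple. Each eigenstate $|\nu\rangle$ has a parity $\eta_\nu=\pm$ under exchange of the modes.

Coherent states $|\mathbf n\rangle$ are labelled by unit vectors $\mathbf n=(x,y,z)$. We write $\mathbf n_*=(-1,0,0)$ and call $|\mathbf n_*\rangle$ even. An *observable* $A$ is a Hermitian polynomial in $\mathbf J/j$ with fixed coefficients, and $a(\mathbf n)$ is the same polynomial on the sphere. With $d\mathbf n$ equal to $(N+1)/4\pi$ times the area element, one has, in operator norm [14],

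$$1=\int|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n,\qquad A=\int a(\mathbf n)\,|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n+O(1/N). \tag{2}$$

We subtract a constant so that $a(\mathbf n_*)=0$, and define $a_\pm=\frac12[a(x,y,z)\pm a(x,-y,-z)]$.

The sign $\simeq$ means that a ratio tends to 1 as $N\to\infty$. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $u$, $A$ and fixed cutoffs. They never depend on $N$, the level or the point $\mathbf n$.

## 2. Phase space

The classical energy is $jh$, where

$$h=-x+\frac u2z^2,\qquad \dot{\mathbf n}=\nabla h\times\mathbf n,\qquad v=|\dot{\mathbf n}| . \tag{3}$$

The extreme values $h=-1$ and $h=(u+1/u)/2$ belong to elliptic points. We consider preparations and levels whose scaled energy lies in a compact interval $I$ strictly between them. The interval contains $h=1$ in its interior and is enlarged slightly when needed.

The point $\mathbf n_*$ is hyperbolic, with $h=1$. The upper loop of the separatrix is

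$$z=\frac{2\lambda}{u}\,\mathrm{sech}\,\lambda t,\qquad y=-\dot z,\qquad 1+x=\frac u2z^2 . \tag{4}$$

In the hemisphere $z\ge0$, a contour is half of a sea orbit ($h<1$) or a whole island orbit ($h>1$). We measure time $t$ along it from the maximum of $z$, so that $|t|\le\tau(h)/2$, where $\tau$ is the traversal time. The area element is $dh\,dt$.

The motion obeys $\dot x^2=2u(x_1-x)(x-x_2)(x-x_3)$, where $x_1>x_2\ge x_3$ are the numbers $-h$ and $(-1\pm\sqrt{1+u^2-2uh})/u$. In terms of the arithmetic-geometric mean,

$$\tau(h)=\frac{\pi\sqrt{2/u}}{\mathrm{agm}\left(\sqrt{x_1-x_3},\sqrt{x_2-x_3}\right)} . \tag{5}$$

Near $\mathbf n_*$ there are analytic canonical coordinates in which $h$ depends only on their product [15]. One coordinate grows and the other decays, at the rate $\lambda+O(h-1)$. It follows that, for $h\in I$,

$$v\asymp|\mathbf n-\mathbf n_*|\asymp e^{-\lambda|t|},\qquad |\nabla t|\lesssim\frac1v,\qquad \tau(h)=\frac1\lambda\ln\frac1{|h-1|}+O(1). \tag{6}$$

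The energy width of a coherent state is measured by

$$g=\tfrac12v\sqrt N,\qquad \Delta=1+g,\qquad |\nabla g|\lesssim\sqrt N . \tag{7}$$

A state of width $\delta$ cannot resolve the separatrix more finely than $\delta$. We therefore define

$$h[E,\delta]=1\pm\frac{\max(|E-j|,\delta)}{j},\qquad T_\nu=\tau(h[E_\nu,1]),\qquad \tilde h=h[jh(\mathbf n),\Delta],\qquad T=\tau(\tilde h). \tag{8}$$

The sign is that of $E-j$, and is positive if $E=j$. Thus $T_\nu$ belongs to a level, while $\tilde h$ and $T$ belong to a preparation.

## 3. Fluctuations

For the preparation $|\mathbf n\rangle$, let $A(t)$ be the expectation value of $A$ and let $p_\nu=|\langle\nu|\mathbf n\rangle|^2$. Following Ref. [4], set

$$\frac1M=\sum_\nu p_\nu^2,\qquad \sigma_A^2=\sum_{\nu\ne\mu}p_\nu p_\mu|A_{\nu\mu}|^2 . \tag{9}$$

The second sum is the variance of the random variable

$$\mathcal A=\sum_{\nu,\mu}\sqrt{p_\nu p_\mu}\,A_{\nu\mu}\,e^{i(\theta_\mu-\theta_\nu)}, \tag{10}$$

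where the phases $\theta_\nu$ are independent and uniform. Our limit laws for $\mathcal A$ hold for every $u>1$. Section 4 identifies $\mathcal A$ with the actual time signal.

On the classical side, let $C_A(h)$ be the variance of $a$ over the whole contour $h$, in both hemispheres, with weight $dt$. We assume that $a$ is not constant on any contour in $I$. This holds for all three components of the Bloch vector $\mathbf S=\langle\mathbf J\rangle/j$.

Along the orbit (4), define

$$R_\pm(t)=\int a_\pm(t')\,a_\pm(t'+t)\,dt',\qquad R_0=R_+(0)+R_-(0).$$

By (6) and dominated convergence, $\tau(h)C_A(h)$ is continuous and positive on $I$, with value $R_0$ at $h=1$. In particular $C_A(\tilde h)\asymp1/T$.

## 4. Spectrum

Fix $N$ and write $H=\Lambda+UJ_z^2$, with $\Lambda=-J_x$. The levels are real-analytic in $U$. They are also algebraic over $\mathbb Q(U)$, because the characteristic polynomial has rational coefficients. Label them so that $E_\nu(0)=\nu$, with $\nu=-j,\dots,j$.

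Suppose that $\sum k_\nu E_\nu$ vanishes at a transcendental value of $U$, for integers $k_\nu$ with $\sum k_\nu=0$. A nonzero algebraic function satisfies a polynomial equation over $\mathbb Q[U]$ with nonzero constant term, and so it can vanish only at algebraic points. Hence $\sum k_\nu E_\nu(U)$ vanishes identically. We shall show that

$$E_\nu(U)=\sum_{n\ge0}U^nP_n(\nu),$$

where $P_n$ is a polynomial of degree exactly $n+1$. Since $1,P_0,P_1,\dots$ then span all polynomials, every $k_\nu$ must vanish.

The terms of $H$ that do not commute with $\Lambda$ can be removed order by order, by conjugating with $\exp(U^nG_n)$. Here $G_n$ is a $j$-independent polynomial in $\mathbf J$ of degree at most $n+1$. A commutator has lower degree than the corresponding product, so the term of order $U^n$ always has degree at most $n+1$. What remains of it is a polynomial in $\Lambda$ and $\mathbf J^2$. This gives $\deg P_n\le n+1$.

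To find the coefficient $\ell_n$ of $\nu^{n+1}$, we keep only terms of top degree and set $\mathbf J^2=0$. Commutators become Poisson brackets, and $J_z^2=-\Lambda^2\cos^2\varphi$, with $\varphi$ conjugate to $\Lambda$. Thus $e=\sum\ell_nU^n\mathcal I^{n+1}$ is the classical normal form of

$$e=\Lambda-U\Lambda^2\cos^2\varphi .$$

Its action $\mathcal I=\oint\Lambda\,d\varphi/2\pi$ is preserved by the transformations. Solving the quadratic for $\Lambda$ and averaging over $\varphi$ gives

$$\mathsf t=\sum_{n\ge0}\frac1{n+1}\binom{2n}{n}^2\mathsf R^{n+1},\qquad \mathsf t=\frac{U\mathcal I}4,\quad \mathsf R=\frac{Ue}4 . \tag{11}$$

Bousquet-Mélou and Elvey Price [16, Theorem 1.2] proved that the inverse of this series is

$$\mathsf R=\mathsf t-2\mathsf t^2-4\sum_{n\ge1}\mathsf g_n\mathsf t^{n+2},$$

where $\mathsf g_n$ counts rooted planar Eulerian orientations with $n$ edges. A directed cycle is such an orientation, so $\mathsf g_n\ge1$ and no $\ell_n$ vanishes. As a check, $\ell_1=-1/2$ and $\ell_2=-1/4$ agree with direct perturbation theory.

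The $N$ differences $E_\nu-E_{-j}$ are therefore rationally independent. The Kronecker-Weyl theorem now gives our first result: *for every transcendental $u$, every $N$ and every preparation, the infinite-time distribution of $A(t)$ is exactly that of $\mathcal A$.*

## 5. Eigenstates

### A moving frame

At the point $\mathbf n$ choose a right-handed frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ with $\nabla h=v\mathbf e_1+\beta\mathbf n$. Then $\dot{\mathbf n}=-v\mathbf e_2$. Differentiating $v^2=|\nabla h|^2-\beta^2$ along the flow gives $\dot g/g=-u\,e_{1z}e_{2z}$.

Let $|k\rangle$ be the eigenstates of $\hat k=j-\mathbf n\cdot\mathbf J$, so that $|0\rangle=|\mathbf n\rangle$. The operator $b=(\mathbf e_1+i\mathbf e_2)\cdot\mathbf J/\sqrt N$ acts as

$$b|k\rangle=\sqrt{k\,[1-(k-1)/N]}\;|k-1\rangle .$$

With $\zeta=(e_{1z}+ie_{2z})/\sqrt2$, we have exactly

$$H=jh+g(b+b^\dagger)+W,\qquad W=-\beta\hat k+\frac u2\left(\bar\zeta b+\zeta b^\dagger-\frac{z\hat k}{\sqrt j}\right)^2 . \tag{12}$$

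The matrix $W$ is pentadiagonal, with entries $O(1+k)$. For a given level put

$$\xi_k=\langle k|\nu\rangle,\qquad D=E_\nu-jh(\mathbf n),\qquad s=D/g,\qquad m_\nu=\max_{\mathbf n}\Delta|\xi_0|^2 .$$

We first express all errors in terms of $m_\nu$, and then determine $m_\nu$.

### An envelope

By (2), $\xi_k=\int\langle k|\mathbf n'\rangle\langle\mathbf n'|\nu\rangle\,d\mathbf n'$. If $\vartheta$ is the angle between $\mathbf n$ and $\mathbf n'$, then

$$|\langle k|\mathbf n'\rangle|\lesssim(\sqrt N\vartheta)^ke^{-N\vartheta^2/16},\qquad \frac{\Delta(\mathbf n)}{\Delta(\mathbf n')}\lesssim1+\sqrt N\vartheta .$$

Hence $|\xi_k|^2\lesssim m_\nu/\Delta$ for each fixed $k$. Row $k$ of the eigenvalue equation gives $|D\xi_k|\lesssim\Delta\max_{|k'-k|\le2}|\xi_{k'}|$. Iterating, we find on the whole sphere, for any fixed $k$ and $l$,

$$|\xi_k|^2\lesssim\frac{m_\nu}{\Delta}\left(1+\frac{|D|}\Delta\right)^{-l}. \tag{13}$$

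### Transport

Let $g\ge1$ and $\Xi=(m_\nu/g)^{1/2}$. The first two rows of the eigenvalue equation read

$$\begin{aligned}D\xi_0&=g\xi_1+\tfrac u2\left(|\zeta|^2\xi_0+\sqrt2\,\bar\zeta^2\xi_2\right)+O(\Xi/\sqrt N),\\ D\xi_1&=g\left(\xi_0+\sqrt2\,\xi_2\right)+O(\Xi).\end{aligned} \tag{14}$$

Moving $\mathbf n$ along $\mathbf e_1$ or $\mathbf e_2$ is a rotation about the other vector. If the phase of $|\mathbf n\rangle$ is carried by these rotations, the derivatives along $\mathbf e_1$ and along the flow are

$$\partial_1\xi_0=\tfrac12\sqrt N\,\xi_1,\qquad \dot\xi_0=ig\,\xi_1 .$$

For bounded $D$, the second row of (14) gives $\sqrt2\,\xi_2=-\xi_0+O(\Xi/g)$. We insert this in the first row and use $|\zeta|^2-\bar\zeta^2=e_{2z}^2+ie_{1z}e_{2z}$. Together with the formula for $\dot g$, this yields

$$\frac d{dt}\left(\sqrt g\,\xi_0\right)=i\left(D-\tfrac u2e_{2z}^2\right)\sqrt g\,\xi_0+O(\sqrt{m_\nu}/g).$$

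Now take two levels with bounded $\omega=E_\mu-E_\nu$, and put

$$w_{\nu\mu}=\langle\nu|\mathbf n\rangle\langle\mathbf n|\mu\rangle,\qquad \bar m=\sqrt{m_\nu m_\mu}.$$

On the contour $jh=E_\nu$ we obtain $\frac d{dt}(gw_{\nu\mu})=i\omega\,gw_{\nu\mu}+O(\bar m/g)$. By (6), the integral of $1/g$ from $0$ to $t$ is $O(1/g(t))$. The error therefore does not accumulate during the long approach to $\mathbf n_*$.

Next consider a point with bounded $s$ and with $g$ above a suitable constant. It is joined to the contour by a gradient line of length $O(N^{-1/2})$, which cannot cross the symmetry circles $y=0$ and $z=0$. Along this line $g$ changes by $O(1)$ and $t$ by $O(1/g)$. Moreover

$$\xi_1=s\xi_0+O(\Xi/g),\qquad \partial_1s=-\sqrt N\,[1+O(1/g)],$$

so that $\partial_1(gw_{\nu\mu}e^{s^2/2})=O(\sqrt N\,\bar m/g)$. Combining the two directions gives, for $z\ge0$ and bounded $s$ and $\omega$,

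$$g\,w_{\nu\mu}=c_{\nu\mu}\,e^{i\omega t-s^2/2}+O(\bar m/\Delta). \tag{15}$$

Here $c_{\nu\mu}$ is the value of the left side at $s=t=0$. For bounded $g$ the estimate is trivially true. We write $c_\nu=c_{\nu\nu}$ and note that $c_\nu\le m_\nu$.

### The hyperbolic point

At $\mathbf n_*$ take $\mathbf e_1=\hat{\mathbf z}$ and $\mathbf e_2=\hat{\mathbf y}$, and use the coordinates $(Y,Z)=\sqrt j\,(y,z)$. On each $|k\rangle$, the operator $H-j$ tends to the inverted oscillator

$$H_*=\tfrac12(\lambda^2\hat Z^2-\hat Y^2+1)=\tfrac\lambda2(\hat Q\hat P+\hat P\hat Q)+\tfrac12 . \tag{16}$$

Here $[\hat Z,\hat Y]=i$, $\hat Q=(\lambda\hat Z-\hat Y)/\sqrt{2\lambda}$ and $\hat P=(\lambda\hat Z+\hat Y)/\sqrt{2\lambda}$. Let $|\alpha\rangle$ be the oscillator coherent state with $\alpha=(Z+iY)/\sqrt2$. The delta-normalized eigenfunctions of $H_*$ [9], and the spectral densities of $|\alpha\rangle$ in the two parity sectors, are

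$$\chi_{\epsilon+}=\frac{|Q|^{-1/2+i(\epsilon-1/2)/\lambda}}{\sqrt{4\pi\lambda}},\qquad \chi_{\epsilon-}=\mathrm{sgn}(Q)\,\chi_{\epsilon+},\qquad \rho_\eta(\epsilon)=|\langle\alpha|\chi_{\epsilon\eta}\rangle|^2 . \tag{17}$$

Consider levels of parity $\eta$ with $E_\nu-j\to\epsilon$. At finite $N$, let $\alpha/\sqrt N$ be the stereographic coordinate about $\mathbf n_*$. Then $(1+|\alpha|^2/N)^{N/2}\langle\mathbf n|\nu\rangle/\sqrt{m_\nu}$ is a polynomial in $\bar\alpha$, bounded by $e^{|\alpha|^2/2}$. By Montel's theorem a subsequence converges locally uniformly.

The limiting coefficients solve the recursion of $H_*$, which links $k$ only to $k\pm2$. Its solution of given parity is unique up to a factor. Thus $\langle\mathbf n|\nu\rangle/\sqrt{m_\nu}\to\kappa\langle\alpha|\chi_{\epsilon\eta}\rangle$ for some constant $\kappa$.

Now centre $|\alpha\rangle$ at $(Q,P)=(Q,0)$ with $Q$ large, and let $\varsigma^2$ be its variance in $\hat P$. Then $g=\lambda Q\varsigma$. Since $\chi_{\epsilon\eta}$ is nearly constant across the packet, $\rho_\eta$ is asymptotic to $|\chi_{\epsilon\eta}(Q)|^2\sqrt{2\pi}/\varsigma$. Hence $g\rho_\eta\to1/\sqrt{8\pi}$. Taking $N\to\infty$ and then $Q\to\infty$ in (15) gives

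$$c_\nu/m_\nu\to|\kappa|^2/\sqrt{8\pi}.$$

We can now show that $c_\nu/m_\nu$ does not tend to zero along any sequence of levels. By (13), the maximum that defines $m_\nu$ is attained where $|D|\lesssim\Delta$. After passing to a subsequence there are two cases.

- If $g\to\infty$ at the maximum, (15) gives $c_\nu\gtrsim m_\nu$.
- If $g$ stays bounded there, so do $\alpha$ and $E_\nu-j$. Then $\kappa\neq0$, because $|\xi_0|^2/m_\nu=1/\Delta$ at that point.

We conclude that

$$c_\nu\asymp m_\nu,\qquad p_\nu=\sqrt{8\pi}\,c_\nu\left[\rho_{\eta_\nu}(E_\nu-j)+o(1)\right], \tag{18}$$

where the second relation is uniform for bounded $\alpha$ and $E_\nu-j$.

### Normalization

We integrate $w_{\nu\mu}$ over the hemisphere, using $d\mathbf n=(1+1/N)\,dD\,dt/2\pi$. Regions with $|D|\gtrsim N$ are negligible by (13).

On a slice of fixed $t$ we have $g\asymp g_t\equiv\sqrt Ne^{-\lambda|t|}$. By (6), the slice extends to $|jh-j|\asymp g_t^2$ on both sides of the separatrix. Two facts control the slice integrals.

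(a) On every slice, $\int|w_{\nu\mu}|\,dD\lesssim\bar m$. This follows from (13).

(b) Suppose that $g_t\to\infty$ and that the slice eventually contains $|s|\le L$ for every fixed $L$. Then

$$\int w_{\nu\mu}\,dD=\sqrt{2\pi}\,c_{\nu\mu}e^{i\omega t}+o(\bar m).$$

Indeed, $|\partial_h\mathbf n|=|\nabla t|\lesssim1/v$, so the part $|s|\le L$ has length $O(N^{-1/2})$ and $g$ varies on it by $O(1)$. There we use (15). The rest contributes $O(\bar m/L)$ by (13).

Pass to a subsequence with $E_\nu/j\to h$. Since $|a|\lesssim e^{-\lambda|t|}$, dominated convergence applies to the $t$ integral. Adding the lower hemisphere by parity, we get

$$A_{\nu\mu}=\sqrt{2/\pi}\;c_{\nu\mu}\,\hat a_{\eta_\nu\eta_\mu}(\omega)+o(\bar m)+O(1/N),\qquad \hat a_\pm(\omega)=\int_{-\tau(h)/2}^{\tau(h)/2}a_\pm\,e^{i\omega t}dt . \tag{19}$$

If $h\ne1$, the same argument applied to the identity operator gives

$$1=\sqrt{2/\pi}\;c_\nu T_\nu+o(m_\nu T_\nu).$$

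This also holds if $h=1$, when $T_\nu\to\infty$. To see it, write $|t|=T_\nu/2+r$, so that $g_t^2\asymp(1+|E_\nu-j|)e^{-2\lambda r}$. As $r\to-\infty$, (b) applies uniformly. A bounded range of $r$ contributes $O(m_\nu)$ by (a). For large positive $r$, (13) with $l=1$ gives $w_{\nu\nu}\lesssim m_\nu/(1+|E_\nu-j|)$ on the slice, whose integral is therefore $O(m_\nu e^{-2\lambda r})$.

Using (18), we have uniformly in the level

$$c_\nu\simeq\sqrt{\pi/2}\,/\,T_\nu,\qquad m_\nu\asymp1/T_\nu . \tag{20}$$

### Weights and matrix elements

Equations (15) and (18) now give

$$p_\nu\simeq\frac{\sqrt{\pi/2}}{gT_\nu}\,e^{-s^2/2}\qquad(g\to\infty,\ s\text{ bounded}), \tag{21}$$

$$T_\nu\,p_\nu=2\pi\rho_{\eta_\nu}(E_\nu-j)+o(1)\qquad(\alpha\text{ and }E_\nu-j\text{ bounded}). \tag{22}$$

Equation (19) gives $T_\nu A_{\nu\nu}=\hat a_+(0)+o(1)$. It applies also to $A^2$ and $(i[H,A])^2$, whose classical counterparts vanish at $\mathbf n_*$. In particular,

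$$|A_{\nu\nu}|+\sum_\mu\left[1+(E_\mu-E_\nu)^2\right]|A_{\nu\mu}|^2\lesssim1/T_\nu . \tag{23}$$

For levels at bounded distance from $j$, choose phases so that $\langle\mathbf n|\nu\rangle>0$ at the point $h=1$, $t=0$. Evaluating (15) there gives $c_{\nu\mu}\simeq\sqrt{c_\nu c_\mu}$. Hence, with $\hat a_\pm$ taken along the orbit (4),

$$T_\nu A_{\nu\mu}=\hat a_{\eta_\nu\eta_\mu}(E_\mu-E_\nu)+o(1). \tag{24}$$

At regular energies, (21) is the profile of Ref. [6]. Equation (24) has the form found in Ref. [11]. The uniformity established here is what allows us to sum them over levels.

## 6. Analysis

Let the preparation depend on $N$ in any way, with $h(\mathbf n)\in I$. Every such sequence has a subsequence along which $h$ converges and either $g\to\infty$ or $(Y,Z)$ converges. The two cases below are therefore exhaustive.

Write $D_\nu$ and $s_\nu$ for the values of $D$ and $s$ at the preparation, and set $d_\nu=1+|D_\nu|/\Delta$. Applying powers of (12) to $|0\rangle$ gives $\sum p_\nu d_\nu^{\,l}\lesssim1$ for every $l$. Levels outside the enlarged interval $I$ thus carry less weight than any power of $1/N$, and we drop them.

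From (6) and (8), $T\le T_\nu+\lambda^{-1}\ln d_\nu+O(1)$, so $T/T_\nu\lesssim d_\nu$. Then (13), (20) and (23) give

$$p_\nu\lesssim\frac1{T\Delta},\qquad |A_{\nu\nu}|\lesssim\frac{d_\nu}T,\qquad \sum_\mu p_\mu|A_{\nu\mu}|^2\lesssim\frac{d_\nu}{T^2\Delta}. \tag{25}$$

Consequently the levels with $d_\nu>L$ contribute only $O(1/L)$ to $T\Delta/M$, to the mean of $T\mathcal A$, and to $T^2\Delta\,\sigma_A^2$.

### Away from the hyperbolic point

Let $g\to\infty$. By (12), the moments of $s_\nu$ under the weights $p_\nu$ tend to the vacuum moments of $b+b^\dagger$ for an oscillator. So $s_\nu$ is asymptotically a standard normal variable.

The normal law has no atoms. Outside a set of levels of arbitrarily small weight, $s_\nu$ is therefore bounded and $|E_\nu-j|\asymp j|\tilde h-1|$, which implies $T_\nu\simeq T$. The exceptional set is harmless by (25). Averaging (21), and using that $e^{-s^2/2}$ has mean $1/\sqrt2$, we find $1/M\simeq\sqrt\pi/(2gT)$.

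For a non-exceptional level $\nu$ and any fixed $\Omega$, (21) gives $p_\mu\simeq p_\nu$ whenever $|E_\mu-E_\nu|\le\Omega$. By (23) and (25), the remaining $\mu$ contribute $O(p_\nu/(\Omega^2T))$ to $\sum_\mu p_\mu|A_{\nu\mu}|^2$. Letting $\Omega\to\infty$ after $N\to\infty$, and then using (19), we obtain

$$\sum_{\mu\ne\nu}p_\mu|A_{\nu\mu}|^2=p_\nu\left[(A^2)_{\nu\nu}-A_{\nu\nu}^2+o(1/T)\right]=p_\nu\left[C_A(\tilde h)+o(1/T)\right].$$

Summing with the weights $p_\nu$ gives $\sigma_A^2\simeq C_A(\tilde h)/M\asymp1/(gT^2)$.

For the distribution we use de Jong's theorem [17]. It concerns a sum of pair terms in independent variables, each with zero mean conditional on either of its variables. The standardized sum tends to a normal law if its fourth moment tends to 3 and the largest share of the variance that involves a single variable tends to 0.

Let $B$ be the matrix $\sqrt{p_\nu p_\mu}A_{\nu\mu}$ with its diagonal removed. Then $\mathrm{tr}B^2=\sigma_A^2$ and $\|B\|\le2\|A\|\max p_\nu$, so that $\|B\|^2/\sigma_A^2\lesssim1/g\to0$. The variance that involves $\theta_\nu$ is $2(B^2)_{\nu\nu}\le2\|B\|^2$. In the fourth central moment of $\mathcal A$, only pairs of 2-cycles and single 4-cycles survive the phase average. This moment equals

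$$3\sigma_A^4+6\,\mathrm{tr}B^4+O\Big(\sum_\nu[(B^2)_{\nu\nu}]^2\Big)=3\sigma_A^4+O(\|B\|^2\sigma_A^2).$$

Both conditions hold, and we have our second result. *Whenever $\sqrt N\,|\mathbf n-\mathbf n_*|\to\infty$,*

$$M\simeq v\,\tau(\tilde h)\sqrt{\frac N\pi},\qquad \sigma_A^2\simeq\frac{C_A(\tilde h)}M,\qquad \frac{\mathcal A-\mathbb E\mathcal A}{\sigma_A}\ \Rightarrow\ \mathcal N(0,1), \tag{26}$$

where $\Rightarrow$ denotes convergence in distribution.

### Around the hyperbolic point

Let $(Y,Z)$ converge, so that $T\simeq\lambda^{-1}\ln N$. Finite combinations of the states $|k\rangle$ at $\mathbf n_*$ form a core for $H_*$, so $H-j\to H_*$ in the strong resolvent sense. Also $|\mathbf n\rangle\to|\alpha\rangle$ in norm. In each parity sector, the measure $\sum p_\nu\,\delta(\epsilon-E_\nu+j)$ therefore converges weakly to $\rho_\eta(\epsilon)$. With (22) and (25) this gives

$$T/M\to2\pi\int(\rho_+^2+\rho_-^2)\,d\epsilon .$$

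By (24) and (25), replacing $TA_{\nu\mu}$ with $\hat a_{\eta_\nu\eta_\mu}(E_\mu-E_\nu)$ changes $T\mathcal A$ by $o(1)$ in mean square. Since $\sum p_\nu^2\to0$, the omission of $\nu=\mu$ in (9) is immaterial, and

$$T^2\sigma_A^2\to\sum_{\eta,\eta'}\iint\rho_\eta(\epsilon)\,\rho_{\eta'}(\epsilon')\,|\hat a_{\eta\eta'}(\epsilon'-\epsilon)|^2\,d\epsilon\,d\epsilon' .$$

After the replacement, $T\mathcal A$ is exactly the integral in (27) below, with $\Phi_\eta$ replaced by

$$\Phi^{(N)}_\eta(t)=\sum_{\eta_\nu=\eta}\sqrt{p_\nu}\;e^{i\theta_\nu+i(E_\nu-j)t}.$$

Since $\max p_\nu\to0$, Lindeberg's theorem makes these sums jointly Gaussian in the limit, at any finite set of times. Furthermore,

$$\mathbb E|\Phi^{(N)}_\eta(t)|^2\le1,\qquad \mathbb E|\Phi^{(N)}_\eta(t)-\Phi^{(N)}_\eta(t')|^2\lesssim|t-t'|^2,$$

and $a_\pm$ decay exponentially. The integral is thus approximated in mean by finite Riemann sums, uniformly in $N$. We conclude that

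$$\frac{\ln N}\lambda\,\mathcal A\ \Rightarrow\ \int\Big[a_+\left(|\Phi_+|^2+|\Phi_-|^2\right)+2a_-\,\mathrm{Re}\,\bar\Phi_+\Phi_-\Big]dt . \tag{27}$$

*Here $a_\pm$ are evaluated along the separatrix (4), and $\Phi_\pm$ are independent, stationary, circular complex Gaussian processes with spectral densities $\rho_\pm$.*

The limits of $M$ and $\sigma_A^2$ become elementary in the time domain. The Fourier transform of $\rho_\pm$ is

$$\tfrac12\left[\langle\alpha|e^{-iH_*t}|\alpha\rangle\pm\langle-\alpha|e^{-iH_*t}|\alpha\rangle\right].$$

Let $F(t)$ and $G(t)$ be the squared moduli of these two amplitudes. Parseval's identity gives

$$\begin{aligned}\frac{\ln N}M&\to\frac\lambda2\int(F+G)\,dt,\\ \sigma_A^2\ln^2N&\to\frac{\lambda^2}2\int\left[(F+G)R_++(F-G)R_-\right]dt .\end{aligned} \tag{28}$$

To evaluate $F$ and $G$, evolve one Gaussian by $t/2$ and the other by $-t/2$. Their squared overlap is $(\det V)^{-1/2}\exp(-\frac12\mathbf d^TV^{-1}\mathbf d)$, where $V$ is the sum of their covariance matrices and $\mathbf d$ is the separation of their centres. Write $\mathsf c=\cosh(\lambda t/2)$ and $\mathsf s=\sinh(\lambda t/2)$. In the $(Z,Y)$ plane,

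$$V=\mathrm{diag}\left(\mathsf c^2+\mathsf s^2/\lambda^2,\ \mathsf c^2+\lambda^2\mathsf s^2\right).$$

The separation is $-2\mathsf s\,(Y/\lambda,\lambda Z)$ for $F$, and $2\mathsf c\,(Z,Y)$ for $G$. With $q=\tanh^2(\lambda t/2)$ this gives

$$\begin{aligned}F&=F_0\exp\left[-2q\left(\frac{Y^2}{\lambda^2+q}+\frac{\lambda^2Z^2}{1+\lambda^2q}\right)\right],\\ G&=F_0\exp\left[-2\left(\frac{\lambda^2Z^2}{\lambda^2+q}+\frac{Y^2}{1+\lambda^2q}\right)\right],\\ F_0&=\left[1+\frac{u^2}{4\lambda^2}\sinh^2\lambda t\right]^{-1/2}.\end{aligned} \tag{29}$$

Equations (27)–(29) are our third and principal result. The first line of (28) parallels the theory of scars, where $1/M$ is likewise expressed through the linearized survival probability [18].

Two consequences follow. First, *the factorization strictly overestimates the variance throughout this region*:

$$\frac{M\sigma_A^2}{C_A(\tilde h)}\to\Gamma=\frac{\int[(F+G)R_++(F-G)R_-]\,dt}{R_0\int(F+G)\,dt}<1 . \tag{30}$$

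The inequality holds because $|R_\pm(t)|\le R_\pm(0)$ and $R_\pm(t)\to0$ at large $|t|$. The condition for factorization is therefore $g\gg1$, meaning that the energy width of the preparation exceeds the bandwidth of the observable. The condition $M\gg1$ used in Ref. [4] is not sufficient.

Second, *the limit (27) is never Gaussian unless it is constant*. It is a trace-class Hermitian form in Gaussian variables, so it can be written as $\sum_i\kappa_iX_i$, with independent unit exponential variables $X_i$. Its fourth cumulant is $6\sum\kappa_i^4$, which is positive unless every $\kappa_i$ vanishes.

## 7. The Bloch vector

**The hyperbolic preparation.** At $\mathbf n=\mathbf n_*$ we have $F=G=F_0$. For $S_x$ the relevant function is $a=1+x=(2\lambda^2/u)\,\mathrm{sech}^2\lambda t$. Equation (28) becomes

$$M\simeq\frac{\mathrm{agm}(1,u/2\lambda)}\pi\,\ln N,\qquad \sigma_{S_x}^2\simeq\frac{16\lambda^4}{u^2\ln^2N}\int_{-\infty}^\infty\frac{(r\cosh r-\sinh r)\,dr}{\sinh^3r\,\sqrt{1+(u/2\lambda)^2\sinh^2r}} . \tag{31}$$

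The mean is $1+\overline{S_x}\simeq4\lambda^2/(u\ln N)$, which confirms the logarithmic law of Ref. [12].

These coefficients are continuous in $u$. At $u=2$ the square root is $\cosh r$. Using $2\,\mathrm{csch}^3r=(\mathrm{csch}\,r)''-\mathrm{csch}\,r$ and $\int_0^\infty r\,\mathrm{csch}\,r\,dr=\pi^2/4$, we find

$$M\simeq\frac{\ln N}\pi,\qquad \sigma_{S_x}^2\simeq\frac{\pi(4-\pi)}{\ln^2N},\qquad \Gamma=\frac{3(4-\pi)}4\approx0.64 . \tag{32}$$

In this example $\kappa_i\ge0$, $\sum\kappa_i=2$ and $\sum\kappa_i^2=\pi(4-\pi)$. By the Cauchy-Schwarz inequality, the skewness of the limit law is at least $\sqrt{\pi(4-\pi)}\approx1.64$.

**The population imbalance.** For $S_z$ we have $R_+=0$ and $R_-=8\lambda^2t/(u^2\sinh\lambda t)$, so

$$\sigma_{S_z}^2\ln^2N\to\frac{4\lambda^4}{u^2}\int\frac{t\,(F-G)}{\sinh\lambda t}\,dt . \tag{33}$$

This profile vanishes at $\mathbf n_*$, as parity requires. It is positive elsewhere, because both parity sectors are then occupied and $\hat a_->0$. Far from the centre, $G$ is negligible and $F\approx e^{-g^2t^2}$, so (28) reduces to (26) and the profile decays as $1/g$. The tomographic image of the hyperbolic point is thus a bright rim of size $N^{-1/2}$ around a dark centre.

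**The separatrix.** Place the preparation on the separatrix, at a distance of order $N^{-\gamma}$ from $\mathbf n_*$, with $0\le\gamma<1/2$. Then (26) gives

$$M\simeq\frac{(1+2\gamma)\,v\sqrt N\,\ln N}{2\lambda\sqrt\pi},\qquad M\sigma_A^2\simeq\frac{2\lambda R_0}{(1+2\gamma)\ln N}. \tag{34}$$

All these preparations have the same classical energy, yet $M\sigma_A^2$ varies among them by a factor of up to 2. The conclusion of Ref. [4] that this product depends on energy alone therefore fails on the separatrix. At the far edge, the root-mean-square fluctuation is of order $N^{-1/4}/\ln N$.

**The islands.** Our infinite-time statistics include tunnelling between the islands, whereas Ref. [4] treats each tunnelling doublet as degenerate. At a fixed energy $h>1$, (15) shows that the sum and difference of the two doublet states each occupy one island, with twice the weight (21). Evaluating the sums (9) in that basis gives the same factorization, with $M$ halved and $C_A$ taken over a single island.

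## 8. Summary

We have found the limiting distribution of temporal fluctuations for all coherent preparations outside fixed neighbourhoods of the elliptic points. The factorization of Ref. [4] holds, with the energy shift (8), precisely when the preparation is many coherent widths away from the hyperbolic point. The fluctuations are then Gaussian. Closer in, they follow the quadratic law (27), with the variance (28).

This adds a new signal for phase space tomography. A histogram of $A(t)$ that stays non-Gaussian as $N$ grows singles out the hyperbolic point from the rest of the separatrix, without any knowledge of $M$ or $C_A$.

The results concern fixed $u$, infinite averaging time and leading order in $N$. We have not bounded the averaging time that is needed. Near the separatrix we expect relative corrections of order $1/\ln N$, which may be substantial at moderate particle numbers.
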